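\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\begin{frontmatter}

\title{Many-Body Kinetics of Magnetically Stabilized Luminescence,
with Application to Hexagonal Boron Nitride}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A field of about 1~T can store the afterglow of cold, neutron-irradiated
hexagonal boron nitride for hours. We treat this effect as spin-selective
tunnelling among trapped electrons and holes, allowing arbitrary positions,
tunnelling rates and spin relaxation rates. We prove that the polarized
many-body system follows a spinless process with explicit rates. The error
is at most $6\varepsilon$ photons per carrier, where
$\varepsilon=\exp(-g\mu_BB/k_BT)$. It is uniform in time, system size and
all rates, and its order is optimal. The standard instantaneous-polarization
law and the isolated-pair model are limiting cases, and each can otherwise
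fail by an arbitrarily large factor. For a $1/t$ afterglow the stabilized
signal is obtained in closed form. One relaxation time, of order 100~s, is
consistent with the reported temperature threshold, eight-hour storage and
stepwise release. No new measurements are reported.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The afterglow of an irradiated insulator records how its trapped charges
recombine. Tunnelling over a range of distances gives a decay close to
$1/t$~\cite{tha,huntley}, and competition between partners has been studied
extensively for spinless carriers~\cite{kk}. Tunnelling also depends on spin,
so a magnetic field can quench it at low temperature~\cite{jaccard,dy,thiebaud}.
The standard law multiplies every rate by $s=1-P_eP_h$, where $P_e$ and $P_h$
are the thermal polarizations~\cite{dy,baranov}. This presumes that spins
relax faster than carriers recombine. Slower relaxation is treated by rate
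equations for an isolated pair~\cite{hoehne}, and relaxation-limited charge
storage is known in silicon~\cite{morley}. Pair models also describe
optically addressable spins in hexagonal boron nitride
(h-BN)~\cite{robertson}, and recent calculations indicate that the pairs there
form interacting networks~\cite{hu}.

Huffman \textit{et al.}~\cite{huffman} discovered that part of the
neutron-induced afterglow of h-BN is withheld for $B\gtrsim1$~T and
$T\lesssim0.6$~K, and is recovered on warming or on removing the field. They
suggested triplet states or trapped excitons as causes, but gave no kinetic
law. A companion paper regarded electron--hole recombination as the likely
origin of the light~\cite{brome}. Neutron capture deposits charge in dense
tracks, where pairs need not be isolated, and below 1~K spin relaxation need
not be fast. Neither standard approximation can then be relied on.

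Here we remove both approximations. The spin selection rule is taken from the
work above. What is new, to our knowledge, is a kinetic law for any number of
competing carriers at finite spin relaxation, with an error bound that needs
no information about the track structure. We then apply it to the
observations of Ref.~\cite{huffman}.

\section{Model}

A set $C_0$ of $N$ electrons and holes occupies fixed traps. Each carrier has
spin $1/2$, and the $g$ factors have a common sign. We write $\eta_k=0$ when
carrier $k$ is in its lower Zeeman level and $\eta_k=1$ when it is in the
upper one. The spins flip independently, upward at rate $a_k(t)$ and downward
at a constant rate $b_k>0$, with
\begin{equation}
a_k(t)\le\varepsilon b_k .
\end{equation}
At constant temperature and common splitting, detailed balance gives equality
with $\varepsilon=\exp(-g\mu_BB/k_BT)$. A time-dependent $a_k$ allows for
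warming.

A surviving pair $\{k,j\}$ recombines, giving one photon, at rate
\begin{equation}
v_{kj}+w_{kj}\,\mathbf 1[\eta_k\ne\eta_j].
\end{equation}
Here $w_{kj}$ is the spin-allowed rate and $v_{kj}$ is a spin-independent
leak. Both are symmetric, nonnegative and zero between like charges, and are
otherwise arbitrary. Labelling states by spin projections assumes, as usual,
that hyperfine fields rapidly mix the singlet with the $m=0$ triplet. At
$B=0$ they mix all four states, and we take the rate to be $v_{kj}+w_{kj}/2$.

Let $C_t$ be the set of survivors and $L(t)=\frac12(N-\E|C_t|)$ the mean light
sum. For a set $C$ of carriers define
\begin{equation}
\Lambda_k(C)=\sum_{j\in C}w_{kj},\qquad
p_k(C)=\frac{\Lambda_k(C)}{b_k+\Lambda_k(C)},\qquad
S=\sum_{k\in C_0}p_k(C_0).
\end{equation}
Both $\Lambda_k$ and $p_k$ can only decrease as carriers are removed. The
distance $d(C,C')$ is the number of carriers lying in exactly one of the two
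sets.

\section{Results}

The \emph{reduced process} $\hat C_t$ has no spin variables. It starts from
$C_0$ and, when in state $C$, loses the pair $\{k,j\}$ at rate
\begin{equation}\label{K}
K_{kj}(C)=v_{kj}+w_{kj}\left[\frac{a_k}{b_k+\Lambda_k(C)}
+\frac{a_j}{b_j+\Lambda_j(C)}\right].
\end{equation}
Its mean light sum is $\hat L(t)$.

\medskip\noindent\textbf{Theorem 1.} \textit{Let all spins start in the lower
level, and let $\varepsilon<1/2$. The two processes can be constructed
together so that, for every $t$,}
\begin{equation}\label{main}
|L(t)-\hat L(t)|\le\tfrac12\E\,d(C_t,\hat C_t)
\le\min\left\{\frac{3\varepsilon\,[S+L(t)]}{1-2\varepsilon},\;
6\varepsilon N\right\}.
\end{equation}

For identical spins, $v=0$ and $\Lambda_k\ll b$, Eq.~(\ref{K}) gives
$2\varepsilon w_{kj}$, the standard law at small $\varepsilon$. For an
isolated pair it gives the familiar $2aw/(b+w)$. Now consider $n$ electrons
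and $n$ holes, all coupled with $w\gg b$. The standard law predicts an
intensity $2\varepsilon wn^2$, and a sum of isolated-pair rates predicts
$2an^2$. Equation~(\ref{K}) gives $2an$, or one photon for each thermal spin
flip.

The difficulty in the proof is uniformity. In a large system many spins are
excited at once and compete for partners, and the resulting errors could
spread or accumulate. The following lemma prevents spreading. It is a form of
the vertex-deletion property of greedy matchings~\cite{df}. Let $R_{kj}$
remove $k$ and $j$ from a set if both are present, and otherwise do nothing.

\medskip\noindent\textbf{Lemma.} $d(R_{kj}C,R_{kj}C')\le d(C,C')$.

\noindent\textit{Proof.} If $R_{kj}$ changes both sets or neither, the
distance is unchanged. If it changes only $C$, at least one of $k,j$ lay in
$C\setminus C'$ and stops contributing. At most one starts contributing.
\hfill$\square$

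\medskip\noindent\textit{Proof of Theorem 1.}

\textit{Construction.} We use the following independent random elements. Each
pair has \emph{leaks} at Poisson rate $v_{kj}$. Each carrier $k$ has
\emph{excitations}, which start at Poisson rate $a_k(t)$ and last an
exponential time of mean $1/b_k$. While it lasts, an excitation makes
\emph{attempts} on each $j$ at Poisson rate $w_{kj}$.

An excitation is \emph{idle} if it starts during a real excitation of the
same carrier, and is \emph{real} otherwise. Set $\eta_k=1$ during real
excitations, whether or not $k$ survives. This gives the required spin
dynamics. Since $\Pr(\eta_k=1)$ has derivative at most
$b_k[\varepsilon-\Pr(\eta_k=1)]$,
\begin{equation}\label{up}
\Pr\{\eta_k(\theta)=1\mid\eta_k(u)=0\}\le\varepsilon\qquad(\theta\ge u).
\end{equation}

In both processes a leak applies $R_{kj}$. In the true process, an attempt on
$j$ by a real excitation of $k$ applies $R_{kj}$ provided that $\eta_j=0$. In
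the reduced process every excitation, real or idle, applies $R_{kj}$ for all
its attempts, in order, at its starting time. It therefore selects $j\in C$
with probability $w_{kj}/(b_k+\Lambda_k(C))$, which gives Eq.~(\ref{K}).

\textit{Comparison.} Call leaks and excitations \emph{events}. The
\emph{outcome} of an event is the pair, if any, that it removes in the true
process. Let $D_t$ be $C_0$ minus the outcomes of all events started by time
$t$, even if those outcomes occur later. Then $D_t\subseteq C_t$. An outcome
still pending at $t$ needs a running real excitation that makes a further
attempt. By (\ref{up}),
\begin{equation}\label{pending}
\tfrac12\E\,d(C_t,D_t)\le\varepsilon S .
\end{equation}

An excitation of $k$ starting at $u$ is \emph{aimed} if $k\in C_u$ and it
makes an attempt on some member of $C_u$. Given the history up to $u$, this
has probability $\mathbf 1[k\in C_u]\,p_k(C_u)$. Let the first such attempt be
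on $j$, at time $\theta$. An aimed excitation is \emph{faulty} if its outcome
is not $\{k,j\}$.

Let $\Phi$ be the map by which an event starting at $u$ acts in the reduced
process. Unless the event is faulty, $\Phi D_{u-}=D_u$. There are two cases.
\begin{itemize}
\item The event has no outcome. It is then an ineffective leak or an unaimed
excitation, and it does nothing to any subset of $C_{u-}$, including $D_{u-}$.
\item The outcome is $\{k,j\}$. Outcomes are disjoint, so $k,j\in D_{u-}$.
Any attempts before $\theta$ were on carriers outside $C_u$, so $\Phi$ removes
exactly this pair.
\end{itemize}
For a faulty excitation, each of $\Phi D_{u-}$ and $D_u$ is $D_{u-}$ with
either nothing or a pair containing $k$ removed. Their distance is at most 2.
By the lemma and induction over events,
\begin{equation}\label{faulty}
\tfrac12\E\,d(\hat C_t,D_t)\le U,
\end{equation}
where $U$ is the mean number of faulty excitations started by $t$.

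Let $G$ be the mean number of aimed excitations started by $t$. Each is faulty
or has an outcome, so
\begin{equation}\label{G}
G\le U+L(t)+\varepsilon S .
\end{equation}

\textit{Counting faults.} During a real excitation, $k$ cannot be removed by
an attempt from another carrier. An aimed excitation can therefore be faulty
only in one of five ways.

(a) \textit{It is idle.} It then lies inside a real excitation of $k$. Its
conditional probability of being aimed is no greater than that of the real
one, because $C$ only shrinks. A real excitation contains on average at most
$\varepsilon$ idle starts. The contribution to $U$ is at most $\varepsilon G$.

(b) \textit{It is real, $\eta_j(u)=0$ and $\eta_j(\theta)=1$.} The later path
of $\eta_j$ is independent of this excitation's duration and attempts. By
(\ref{up}) the contribution is at most $\varepsilon G$.

(c) \textit{It is real and $\eta_j(u)=1$.} The contribution is at most
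\[
\E\int_0^t\!du\sum_{k,j\in C_u}\mathbf 1[\eta_k=0,\eta_j=1]\,
\frac{a_kw_{kj}}{b_k+\Lambda_k(C_u)}\le\varepsilon L(t),
\]
because the fraction is at most $\varepsilon w_{kj}$, and $w_{kj}$ is part of
the true recombination rate of that pair.

For the last two cases, let $C^k_u$ be the true process run with $k$ deleted
from the outset. It is independent of the excitations and leaks of $k$. As
long as $k$ survives, $C_u=C^k_u\cup\{k\}$.

(d) \textit{It is real, and a leak removes $k$ before $\theta$.} This can
happen only at the first leak between $k$ and a current member of $C^k$. That
time is independent of the excitations of $k$. The spin must then be excited
and must make a later attempt, which has probability at most
$\varepsilon p_k(C_0)$. Summing over $k$ gives $\varepsilon S$.

(e) \textit{It is real and $k$ survives until $\theta$, but $j$ is removed
first.} Condition on the whole path of $C^k$. Write
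$\Lambda(u)=\Lambda_k(C^k_u)$. For each $j$ that is removed from $C^k$, let
$t_j$ be its removal time and put $y_j=\Lambda(t_j-)$. Consider an excitation
starting at $u<t_j$. Its first attempt on $C^k_u$ is on $j$ and comes after
$t_j$ with probability
\[
\frac{w_{kj}\,e^{-(b_k+\Lambda(u))(t_j-u)}}{b_k+\Lambda(u)}
\le\frac{w_{kj}\,e^{-(b_k+y_j)(t_j-u)}}{b_k+y_j}.
\]
Multiplying by $a_k(u)\le\varepsilon b_k$ and integrating over $u<t_j$ gives
at most $\varepsilon b_kw_{kj}/(b_k+y_j)^2$. At time $t_j$, $\Lambda$ falls
from $y_j$ to at most $y_j-w_{kj}$. The intervals $(y_j-w_{kj},y_j]$ with
$w_{kj}>0$ are thus disjoint, and
\[
\sum_j\frac{\varepsilon b_kw_{kj}}{(b_k+y_j)^2}
\le\varepsilon b_k\int_0^{\Lambda(0)}\!\frac{dy}{(b_k+y)^2}
=\varepsilon p_k(C_0).
\]
Summing over $k$ again gives $\varepsilon S$. This bound on competition does
not depend on $t$ or on the number of neighbours.

Together, $U\le2\varepsilon G+\varepsilon L+2\varepsilon S$. Since $U$ is
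finite, (\ref{G}) yields
\[
U\le\frac{3\varepsilon L+2\varepsilon(1+\varepsilon)S}{1-2\varepsilon}.
\]
Adding (\ref{pending}) and (\ref{faulty}) gives the first bound in the minimum
in (\ref{main}). As $S\le N$ and $L\le N/2$, it is at most $6\varepsilon N$
for $\varepsilon\le1/8$. For larger $\varepsilon$ use $d\le N$. The left
inequality follows from $\big||C|-|C'|\big|\le d(C,C')$. \hfill$\square$

\medskip
The order $\varepsilon N$ cannot be improved. Take $N/2$ isolated pairs with
$v=0$, $w=b$ and $a=\varepsilon b$, and let $t=1/b$. To first order in
$\varepsilon$, the reduced light per pair is $\varepsilon$, while the true
light is $\int_0^ta\,(1-e^{-2b(t-u)})\,du$. Hence
\[
\hat L-L=\tfrac14(1-e^{-2})\,\varepsilon N+O(\varepsilon^2N).
\]

The initial condition is not restrictive. Suppose that $M$ spins start in the
upper level. Deleting those carriers makes this process identical to the
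polarized one with the same deletion. By the lemma, $\frac12\E\,d$ therefore
grows by at most $M$. At a time $\ln(1/\varepsilon)/\min_kb_k$ after any
irradiation, $\E M\le2\varepsilon N$. From then on the theorem applies to the
carriers that remain, with total error at most $8\varepsilon N$.

Three consequences hold for every arrangement of traps.

\medskip\noindent\textbf{Corollary.} \textit{In the setting of Theorem 1, let
$v=0$ and $a_k=\varepsilon b_k$.}
\begin{enumerate}
\item[(i)] \textit{For fixed $b_k$, $\hat L$ depends on $\varepsilon$ and $t$
only through $\varepsilon t$.}
\item[(ii)] \textit{Let $a_k=a$, $b_k=b$ and $q_*=w_*/(b+w_*)$, where $w_*>0$.
The largest number of disjoint pairs in $C_t$ with $w_{kj}\ge w_*$ has mean at
most $\frac12Ne^{-q_*at}+12\varepsilon N$.}
\item[(iii)] \textit{Let $L_0(t')$ be the zero-field light sum from $C_0$. If
the field is instead held for a time $t$ and then removed, the light released
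in the next $t'$ lies between $L_0(t')-2L(t)$ and $L_0(t')$.}
\end{enumerate}

\noindent\textit{Proof.} (i) Every rate (\ref{K}) is proportional to
$\varepsilon$.

(ii) While $k$ has such a partner in $\hat C$, it is removed at a rate of at
least $ap_k\ge q_*a$. Partners never return, so on average at most
$Ne^{-q_*at}$ survivors still have one. Adding or deleting a carrier changes
the largest number of disjoint pairs by at most one. Now apply (\ref{main}).

(iii) Apply the same zero-field events to $C_0$ and $C_t$. If these sets
differ by $2n$ carriers, the lemma shows that the final sets differ by at most
$2n$. The first photon count then exceeds the second by between $0$ and $2n$,
and $\E n=L(t)$. \hfill$\square$

\medskip
Part (ii) shows that close pairs cannot be stored much longer than $1/a$. The
carriers also cannot disappear much faster than this. The latter statement
survives spin diffusion and quantum coherence, and holds at all temperatures.
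It uses the conservation of spin under singlet loss, which is also exploited
for cold fermions~\cite{ff}.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $Z$ be the number of carriers
in the lower level minus the number in the upper level. Consider a Lindblad
equation with single-spin flips at rates $a_k(t)\le a(t)\le b_k(t)$, whose
Hamiltonian and other jump operators commute with $Z$. This allows singlet
recombination, exchange, flip-flops and spin-conserving hopping. The mean
number of survivors satisfies}
\begin{equation}\label{store}
\bar N(t)\ge\langle Z\rangle_0\exp\Big(-2\int_0^ta\,du\Big).
\end{equation}

\noindent\textit{Proof.} Terms that commute with $Z$ do not change its mean.
With $n_{k0}$ and $n_{k1}$ the level occupations of trap $k$,
\[
\frac{d\langle Z\rangle}{dt}
=-2\sum_k\big(a_k\langle n_{k0}\rangle-b_k\langle n_{k1}\rangle\big)
\ge-2a\langle Z\rangle .
\]
Integrate, and use $\bar N\ge\langle Z\rangle$. \hfill$\square$

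\medskip
Polarized isolated pairs with $a_k=a$ attain (\ref{store}) as $w\to\infty$,
since the first flip of either spin then removes the pair.

We next evaluate the signal for the simplest population that gives a $1/t$
afterglow. It consists of isolated pairs with $v=0$ and identical spins,
created at $t=0$, with $A\,dw/w$ pairs in each interval $dw$ below $w_0$. A
finite irradiation period is included by convolution. In zero field the
intensity is
\[
I_0(t)=A\,(1-e^{-w_0t/2})/t .
\]
The standard law gives $sI_0(st)$, which again equals $A/t$ once
$sw_0t\gg1$. \emph{Multiplying all rates by a common factor does not suppress
a $1/t$ afterglow.}

Equation~(\ref{K}) behaves differently. Put $q=w/(b+w)$, $\lambda=2at$ and
$\ell=\ln(1+w_0/b)$. Then $K=2aq$ and $dw/w=dq/[q(1-q)]$. For polarized pairs,
\begin{equation}\label{closed}
\hat I(t)=2aA\int_0^{1-e^{-\ell}}\!\frac{e^{-\lambda q}}{1-q}\,dq
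=2aA\,e^{-\lambda}\big[\mathrm{Ei}(\lambda)-\mathrm{Ei}(\lambda e^{-\ell})\big].
\end{equation}
Theorem 1 bounds the error in the time integral of (\ref{closed}), with
$S=2A\ell$. For $t\gg1/w_0$ the ratio $\hat I/I_0$ passes through three
regimes:
\begin{itemize}
\item For $\lambda\ll1$ it is about $\lambda\ell$, so the afterglow is
suppressed while $\lambda\ell\ll1$.
\item At $\lambda=1$ it exceeds $\ell/e$, so for large $\ell$ the field
enhances the afterglow.
\item For $\lambda\to\infty$ it returns to one.
\end{itemize}

Irradiation presumably creates unpolarized pairs. Half are antiparallel and
give a prompt signal $A/2t$ for $1/w_0\ll t\ll1/b$. To leading order in
$\varepsilon$, the quarter with both spins in the lower level survives this
stage. Every other pair passes through the antiparallel state and survives
with probability $1-q$. The stored fraction is thus $1-3q/4$, and for
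$w_0\gg b$ the delayed intensity becomes
\begin{equation}\label{unpol}
\tfrac14\hat I(t)+\tfrac34A\,(1-e^{-\lambda})/t .
\end{equation}

A time $t'$ after sudden removal of the field, the intensity is
\begin{equation}\label{release}
I_{\rm rel}(t')=\frac A2\int_0^{w_0}\big(1-\tfrac34q\big)\,
e^{-\lambda q}\,e^{-wt'/2}\,dw .
\end{equation}
For $\lambda\lesssim1$ this is $Ae^{-\lambda}/4t'$ when $1/w_0\ll t'\ll1/b$,
and $A/t'$ when $t'\gg1/b$. The release therefore repeats the $1/t$ form of
the original decay.

Finally, compare any two ramps that reach zero field within a time $t_r$, and
count photons until $t_r+t'$. Under either ramp a pair survives the first
interval with probability between $e^{-wt_r}$ and 1. The mean counts differ by
at most
\begin{equation}\label{ramp}
A\int_0^\infty(1-e^{-wt_r})\,e^{-wt'/2}\,\frac{dw}{w}=A\ln(1+2t_r/t').
\end{equation}
For large $\ell$ and $t'\gtrsim t_r$ this is small compared with the stored
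light, which is about $A\ell e^{-\lambda}/4$.

\section{Discussion}

The formulas above reproduce the qualitative findings of
Ref.~\cite{huffman}. The field withholds only part of the light. The decay
after a magnet quench resembles the original decay, as in (\ref{release}). A
quench and a slow ramp give similar totals, as in (\ref{ramp}). Warming acts
like lowering the field because both increase $\varepsilon$. The standard law
could give the observed suppression only through departures from $1/t$ between
the times $st$ and $t$, whereas (\ref{closed}) needs none.

For a numerical comparison we take $g=2$, so that
$\varepsilon=\exp(-1.34\,B/T)$ with $B$ in tesla and $T$ in kelvin. The sample
was in fields of 1.0--1.8~T and was usually held for 1275~s. Storage should
fail when $2at\approx1$. Placing this threshold at 0.6~K gives
$1/b\approx270$~s at 1.0~T and 45~s at 1.8~T. We adopt $1/b=100$~s as an order
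of magnitude.

Two other observations then serve as checks. Their temperatures are not stated
in the text of Ref.~\cite{huffman}, so we assume 170~mK, the lowest value in
its temperature series. We use the weakest field, 1.0~T, where
$\varepsilon=3.7\times10^{-4}$, and apply (\ref{store}) to a polarized
population.
\begin{itemize}
\item Between 1000~s and 28,800~s, at least 81\,\% of the carriers remain. The
measured light sums after these two storage times agreed to within 50\,\%.
\item The field was also lowered in four equal steps, 425~s apart. If $b$ does
not rise as $B$ falls, the stays at 75\,\% and 50\,\% of full field remove at
most 17\,\% of the carriers. Most of the light was indeed seen in the last two
steps.
\end{itemize}
These carrier bounds hold for any geometry. For isolated pairs they also bound
the recoverable light, since a pair in which neither spin has flipped is
intact.

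This agreement is a consistency check and does not identify the defects. The
rate $b$ is inferred, not measured. Long storage also requires a small leak
$v$, whereas the room-temperature fits of Ref.~\cite{robertson} have
appreciable triplet recombination. Theorem 1 is informative only for
$\varepsilon\ll1$, and it neglects flip-flops between carriers. When
flip-flops matter, only Theorem 2 is proved.

The theory can be tested in two direct ways. First, at fixed field and
negligible leak, the light sums of equally prepared samples should collapse
when plotted against $t\exp(-g\mu_BB/k_BT)$. This holds for any track
structure, provided that $b_k$ is nearly independent of temperature, as it is
for one-phonon relaxation at small $\varepsilon$. Second, for dilute pairs the
stabilized intensity (\ref{unpol}) should level off once the prompt signal has
died away. For large $\ell$ it should then rise above the zero-field curve
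near $t=1/2a$. A common rescaling of rates gives no such excess for a $1/t$
afterglow.

\section{Conclusion}

We have derived a kinetic law for magnetically stabilized luminescence that
includes both finite spin relaxation and competition among any number of
carriers. Its error is at most $6\varepsilon$ photons per carrier at all
times, and this order is optimal. The storage time of close pairs is of order
$b^{-1}\exp(g\mu_BB/k_BT)$, however fast they tunnel. The law is consistent
with the h-BN observations for $1/b\sim100$~s. A measurement of this
relaxation time and a search for the predicted overshoot would test the
assignment.

\end{document}
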